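\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\begin{document}

\title[Markov equivalence classes are hard to count approximately]{Markov equivalence classes with a given skeleton are hard to count approximately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(G)$ be the number of Markov equivalence classes of directed acyclic graphs whose skeleton is the $n$-vertex graph $G$. It has been an open problem whether $M(G)$ can be computed in polynomial time. We show that it is NP-hard even to approximate $M(G)$ within a factor $c^n$, where $c>1$ is an absolute constant. This holds both for chordal graphs and for graphs of bounded degree, and on these graphs no efficient algorithm samples an almost uniform class unless $\mathrm{NP}=\mathrm{RP}$. The factor $c^n$ is nearly optimal: we prove that an explicit product of degrees approximates $M(G)$ within $e^{O(n\log\log n)}$ for every graph.
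\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $n$ vertices. An \emph{immorality} of an acyclic orientation of $G$ is a configuration $u\to v\leftarrow w$ in which $u$ and $w$ are distinct and non-adjacent. Two acyclic orientations of $G$ are \emph{Markov equivalent} if they have the same immoralities. By a theorem of Verma and Pearl \cite{VP}, this happens exactly when they encode the same conditional independence statements as Bayesian networks. The equivalence classes are therefore the objects that such statements can identify, and $G$ is called their \emph{skeleton}. We write $\alpha(G)$ for the number of acyclic orientations of $G$, and $M(G)$ for the number of their Markov equivalence classes. For example, $\alpha(K_n)=n!$ and $M(K_n)=1$. For the basic structure of the classes, see \cite{AMP,Chickering}.

The enumeration of Markov equivalence classes has a considerable history. Gillispie and Perlman \cite{GP} listed the classes on at most ten vertices, and Schmid and Sly \cite{SS} studied their number and size for random directed acyclic graphs. Radhakrishnan, Solus and Uhler \cite{RSU1,RSU2} investigated the classes with a fixed skeleton. They determined $M(G)$ for several families of graphs, and proved that finding an acyclic orientation with the most immoralities is NP-hard. Sharma \cite{Sharma} gave an algorithm for $M(G)$ that is fixed-parameter tractable in the treewidth and the maximum degree together, and left open whether $M(G)$ can be computed in polynomial time.

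Two neighbouring problems are tractable. Wien\"obst, Bannach and Li\'skiewicz \cite{WBL} showed that the members of one given class can be counted and sampled in polynomial time. The number $\alpha(G)$ is \#P-hard to compute exactly \cite{Linial}, but it was very recently shown to admit a fully polynomial randomized approximation scheme (FPRAS), see \cite{flags} and also \cite{nbc}. One might thus hope for an FPRAS for $M(G)$. As far as we know, no hardness result for approximating $M(G)$ has been published.

In this note we rule out both an exact algorithm and an approximation scheme. We say that a number $m$ \emph{approximates $M(G)$ within a factor $\gamma$} if $M(G)/\gamma\leqslant m\leqslant \gamma M(G)$.

\begin{Th}\label{hard}
There are constants $c>1$ and $\Delta$ such that it is NP-hard to approximate $M(G)$ within a factor $c^n$ on each of the following families:
\begin{itemize}
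\item[(a)] graphs of maximum degree at most $\Delta$;
\item[(b)] chordal graphs.
\end{itemize}
In particular, $M(G)$ has no FPRAS on either family unless $\mathrm{NP}=\mathrm{RP}$.
\end{Th}

The same instances show that random generation is hard too.

\begin{Th}\label{sampling}
Suppose that a randomized polynomial-time algorithm, given a graph $G$ from family (a), outputs an acyclic orientation of $G$ whose class is within total variation distance $1/2$ of a uniformly random class. Then $\mathrm{NP}=\mathrm{RP}$. The same holds for family (b).
\end{Th}

In general $M(G)$ ranges from $1$ to $e^{\Theta(n\log n)}$, so it is natural to ask whether $c^n$ is the right order in Theorem~\ref{hard}. Let $N[v]$ be the closed neighbourhood of $v$. Two distinct vertices are \emph{twins} if they have the same closed neighbourhood. Let $D_v$ be the number of neighbours of $v$ that are not twins of $v$.

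\begin{Th}\label{estimate}
There is an absolute constant $C$ such that every graph $G$ on $n\geqslant 3$ vertices satisfies
$$\frac{1}{\big(C(\ln n)^5\big)^{n}}\prod_{v\in V}(D_v+1)\leqslant M(G)\leqslant \prod_{v\in V}(D_v+1).$$
\end{Th}

Hence a deterministic polynomial-time algorithm approximates $M(G)$ within $e^{O(n\log\log n)}$. On graphs of bounded degree the factor is $e^{O(n)}$, since $M(G)\geqslant 1$, so there Theorem~\ref{hard} is sharp up to the value of $c$. Theorem~\ref{estimate} should be compared with the classical fact that $\alpha(G)$ is within $e^n$ of $\prod_v(\deg v+1)$, see \cite{GKKS,KS}.
\bigskip

\textbf{Organization of the paper.}
Section~\ref{sec:hard} contains the construction and the proofs of Theorems~\ref{hard} and \ref{sampling}. Theorem~\ref{estimate} is proved in Section~\ref{sec:estimate}. In Section~\ref{sec:intuition} we explain informally why $M(G)$ and $\alpha(G)$ behave so differently, and Section~\ref{sec:remarks} lists what remains open.

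\section{Hard instances}\label{sec:hard}

We thicken the edges of a graph with many copies of a gadget that slightly favours one direction of the edge. Thickening is a familiar operation in the complexity theory of the Tutte polynomial \cite{JVW}, and repeating a gadget until the optimal solutions dominate a count goes back to Jerrum, Valiant and Vazirani \cite{JVV}. What has to be found is the gadget.

Let $H$ be a graph on $h$ vertices, and let $A$ be a set of ordered pairs $(x,y)$, called \emph{arcs}, such that $xy$ is an edge of $H$. For a positive integer $k$, we obtain the graph $G(H,A,k)$ from $H$ in two steps.
\begin{itemize}
\item Attach a new pendant vertex $\ell_x$ to each vertex $x$ of $H$.
\item For each arc $(x,y)\in A$, repeat the following $k$ times: add two new vertices $q,r$ and the four edges $qx,qy,qr,ry$.
\end{itemize}
The subgraph induced on such a set $\{x,y,q,r\}$ is a \emph{gadget}. It consists of the triangles $xyq$ and $yqr$. The graph $G(H,A,k)$ has $2h+2k|A|$ vertices.

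An acyclic orientation of a gadget is \emph{flexible} if $q\to x$, and the edges $qy$ and $ry$ are both directed towards $y$ or both directed away from $y$. Reversing $qr$ in a flexible orientation gives another flexible orientation; this is the reversal of a covered edge in the sense of Chickering \cite{Chickering}. Two acyclic orientations of the gadget have the same \emph{type} if they are equal, or if they are flexible and differ only on $qr$.

\begin{Lemma}\label{types}
An orientation of $G(H,A,k)$ is acyclic if and only if it is acyclic on $H$ and on every gadget. A gadget has $8$ types with $x\to y$, and $7$ types with $y\to x$.
\end{Lemma}

\begin{proof}
A shortest directed cycle has no chord. A chordless cycle through $r$ is the triangle $yqr$, and a chordless cycle through $q$ that avoids $r$ is the triangle $xyq$. Every other chordless cycle lies in $H$. This proves the first statement.

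Fix the direction of $xy$. There are three acyclic ways to orient $qx$ and $qy$, and after that three ways to orient $qr$ and $ry$. This gives $9$ acyclic orientations. For either direction of $xy$, two of them have $q\to x$, $q\to y$ and $r\to y$, and these form one type. The other flexible orientations have $y\to q\to x$ and $y\to r$. There are two of these if $y\to x$, again forming one type, and none if $x\to y$.
\end{proof}

For an acyclic orientation $O$ of $H$, let $\beta(O)$ be the number of arcs $(x,y)\in A$ with $y\to x$ in $O$. By Lemma~\ref{types}, the number of ways to choose a type compatible with $O$ in every gadget is
$$\omega(O)=8^{k|A|}\left(\frac78\right)^{k\beta(O)}.$$

\begin{Lemma}\label{count}
Let $G=G(H,A,k)$.
\begin{itemize}
\item[(i)] For each acyclic orientation $O$ of $H$, at most $2^h\omega(O)$ classes of $G$ contain an orientation that restricts to $O$.
\item[(ii)] We have $M(G)\geqslant\sum_O\omega(O)$, where $O$ runs over the acyclic orientations of $H$.
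\end{itemize}
\end{Lemma}

\begin{proof}
In a gadget we have $N[r]\subseteq N[q]$ and $N[q]\setminus N[r]=\{x\}$. So the only immorality that can use the edge $qr$ is $r\to q\leftarrow x$. If the gadget is flexible, then $q\to x$, and reversing $qr$ changes no immorality. Thus the class of an orientation of $G$ is determined by $O$, by the directions of the $h$ pendant edges, and by the types of the gadgets. This proves (i).

For (ii), consider only the acyclic orientations in which $\ell_x\to x$ for all $x\in V(H)$. It suffices to show that for such an orientation the immoralities determine $O$ and all the types.

Let $ux$ be an edge with $x\in V(H)$ and $u\neq\ell_x$. Then $u\to x$ if and only if $u\to x\leftarrow\ell_x$ is an immorality. This determines the direction of every edge except the edges $qr$. Now consider one gadget. If $x\to q$, then $r\to q$ if and only if $r\to q\leftarrow x$ is an immorality. If $q\to x$ and the gadget is not flexible, then $q\to y\to r$ or $r\to y\to q$, and acyclicity determines the direction of $qr$. Finally, if the gadget is flexible, its type does not depend on the direction of $qr$.
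\end{proof}

We use one result from the literature. Let $\tau(J)$ be the minimum size of a vertex cover of a graph $J$.

\begin{Lemma}[Berman and Karpinski \cite{BK}]\label{gap}
There is a rational constant $\varepsilon>0$ for which the following problem is NP-hard. Given an integer $s$ and a graph $J$ on $\nu$ vertices with maximum degree at most $3$, distinguish the case $\tau(J)\leqslant s$ from the case $\tau(J)\geqslant s+\varepsilon\nu$.
\end{Lemma}

The result is stated in \cite{BK} for independent sets, which are the complements of vertex covers.

We pass from vertex covers to arcs by Karp's reduction \cite{Karp}. Given $J$, take two vertices $u^-$ and $u^+$ for each $u\in V(J)$. Let $A$ consist of the arcs $(u^-,u^+)$ for $u\in V(J)$, and the arcs $(u^+,v^-)$ and $(v^+,u^-)$ for $uv\in E(J)$. Then $h=2\nu$ and $|A|\leqslant4\nu$.

\begin{Lemma}\label{karp}
Let $H$ be any graph on these $2\nu$ vertices in which the two ends of every arc are adjacent. Then the minimum of $\beta(O)$ over the acyclic orientations of $H$ is $\tau(J)$.
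\end{Lemma}

\begin{proof}
Let $U$ be a vertex cover of $J$. List the vertices of $H$ in four groups: first $u^+$ for $u\in U$, then $v^-$ for $v\notin U$, then $v^+$ for $v\notin U$, and finally $u^-$ for $u\in U$. Direct every edge forwards. The only arcs that point backwards are $(u^-,u^+)$ with $u\in U$, so $\beta(O)=|U|$.

Conversely, let $O$ be acyclic. For each arc counted by $\beta(O)$, select the vertex $u$ of $J$ for which the arc starts at $u^-$ or $u^+$. For an edge $uv$ of $J$, the arcs contain the directed cycle $u^-,u^+,v^-,v^+$, and $O$ must oppose one of its four arcs. Hence $u$ or $v$ is selected, and $\tau(J)\leqslant\beta(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Let $(J,s)$ be an instance of the problem in Lemma~\ref{gap}, and let $A$ be as above. We take $G=G(H,A,k)$, with $H$ and $k$ depending on the family.

For (a), let $H$ be the underlying graph of $A$, and let $k$ be the least integer with $(8/7)^{k\varepsilon/2}\geqslant64$. Then $k$ is a constant. The graph $H$ has maximum degree at most $4$, so $G$ has maximum degree at most $\Delta=8k+5$. Since $H$ has at most $4\nu$ edges, we have $2^h\alpha(H)\leqslant64^\nu$.

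For (b), let $H$ be complete, and let $k$ be the least integer with $(8/7)^{k\varepsilon/2}\geqslant(4\nu)^2$. Then $k=O(\log(2\nu))$ and $2^h\alpha(H)=2^hh!\leqslant(4\nu)^{2\nu}$. The graph $G$ is chordal, because each new vertex can be added with a clique as its neighbourhood.

In both cases $G$ can be constructed in polynomial time, it has $n\leqslant4\nu+8k\nu\leqslant12k\nu$ vertices, and
$$2^h\alpha(H)\leqslant\left(\frac87\right)^{k\varepsilon\nu/2}.$$
Put $Q=8^{k|A|}(7/8)^{ks}$. Call a class of $G$ \emph{bad} if it contains an orientation whose restriction $O$ to $H$ has $\beta(O)\geqslant s+\varepsilon\nu$. By Lemma~\ref{count}(i), the number of bad classes is at most
\begin{equation}\label{bad}
2^h\alpha(H)\,Q\left(\frac78\right)^{k\varepsilon\nu}\leqslant Q\left(\frac78\right)^{k\varepsilon\nu/2}\leqslant Q\left(\frac78\right)^{\varepsilon n/24}.
\end{equation}

If $\tau(J)\leqslant s$, then Lemmas~\ref{karp} and \ref{count}(ii) give $M(G)\geqslant Q$. If $\tau(J)\geqslant s+\varepsilon\nu$, then every class is bad by Lemma~\ref{karp}, so $M(G)\leqslant Q(7/8)^{\varepsilon n/24}$. Fix a rational $c>1$ with $c^2<(8/7)^{\varepsilon/24}$. An approximation of $M(G)$ within $c^n$ is at least $Qc^{-n}$ in the first case, and less than $Qc^{-n}$ in the second. So it distinguishes the two cases.

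An FPRAS would therefore give $\mathrm{NP}\subseteq\mathrm{BPP}$, which is well known to imply $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sampling}]
Run the algorithm on the graph $G$ from the previous proof. Accept if the restriction $O$ of its output to $H$ satisfies $\beta(O)<s+\varepsilon\nu$. If $\tau(J)\geqslant s+\varepsilon\nu$, we never accept. If $\tau(J)\leqslant s$, then $M(G)\geqslant Q$, so by \eqref{bad} the proportion of bad classes is at most $(7/8)^{k\varepsilon\nu/2}\leqslant1/16$. We accept whenever the class of the output is not bad, and this has probability at least $1/2-1/16$. Thus an NP-hard problem has a randomized polynomial-time algorithm with one-sided error.
\end{proof}

\section{An estimate from the degrees}\label{sec:estimate}

We say that a vertex $z$ \emph{separates} $v$ and $w$ if it belongs to the symmetric difference $N[v]\,\triangle\,N[w]$. If $v$ and $w$ are adjacent, then such a $z$ is different from both of them. The lower bound in Theorem~\ref{estimate} comes from the following way of producing many classes.

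\begin{Lemma}\label{layers}
Let $P$ and $F$ be disjoint subsets of $V$. For $v\in V$, let $X_v$ be the number of neighbours $w\in F$ of $v$ such that some vertex of $P$ separates $v$ and $w$. Then
$$M(G)\geqslant\prod_{v\notin P\cup F}(X_v+1).$$
\end{Lemma}

\begin{proof}
Fix a linear order on $V$. Let each $v\notin P\cup F$ either choose one of the $X_v$ vertices counted above, or choose nothing. List the vertices as follows. First come the vertices of $P$, and then those that chose nothing. After these come the vertices of $F$ in the fixed order, each followed immediately by the vertices that chose it. Ties are broken by the fixed order. Direct every edge forwards.

Suppose that two systems of choices differ at $v$. Let $w$ be the later of the two choices of $v$, where choosing nothing counts as earliest. Then $w\to v$ in one orientation and $v\to w$ in the other. Let $z\in P$ separate $v$ and $w$, and write $\{v,w\}=\{x,y\}$, where $z$ is adjacent to $x$ but not to $y$. Both orientations have $z\to x$, so exactly one of them has the immorality $z\to x\leftarrow y$. Hence different systems of choices give different classes.
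\end{proof}

We need sets $P$ and $F$ that are small, but for which most $X_v$ are not much smaller than $D_v$. Put $L=\lceil\ln n\rceil$. Until the proof of Theorem~\ref{estimate} we assume that $L\geqslant16$. For $S\subseteq V$, partition $V$ into \emph{$S$-cells} by placing $u$ and $w$ in the same cell when $N[u]\cap S=N[w]\cap S$.

\begin{Lemma}\label{cells}
There is a set $S$ with $|S|\leqslant n/L$ such that for every $S$-cell $K$ and every $z\in V$, one of the sets $K\cap N[z]$ and $K\setminus N[z]$ has fewer than $L$ elements.
\end{Lemma}

\begin{proof}
Start with $S=\emptyset$, and while the conclusion fails for some $K$ and $z$, add $z$ to $S$. This splits every cell according to membership in $N[z]$. Consider the sum $\sum_K\max(|K|-L,0)$ over the cells, which is initially at most $n$. Splitting a cell never increases it, and splitting a cell into two parts of size at least $L$ decreases it by $L$. So the process stops after at most $n/L$ steps.
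\end{proof}

Fix such a set $S$. Let $K$ be a cell with $|K|\geqslant2L$. For $z\in V$, exactly one of $K\cap N[z]$ and $K\setminus N[z]$ has fewer than $L$ elements; denote it by $K_z$. For $w\in K$, put
$$I(w)=\{z\in V\ |\ w\in K_z\}.$$
For $v,w\in K$, the set of vertices separating $v$ and $w$ is $I(v)\,\triangle\,I(w)$. We call $w\in K$ \emph{irregular} if $I(w)\neq\emptyset$. If $K$ has fewer than $|K|/L$ irregular vertices, we call these vertices \emph{exceptional}. Altogether there are at most $n/L$ exceptional vertices.

We choose $P$ and $F$ at random, treating the vertices independently. A vertex of $S$ goes to $F$ with probability $1/L$, and to $P$ otherwise. A vertex outside $S$ goes to $F$ with probability $1/L$, to $P$ with probability $1/L$, and to neither set otherwise. Thus every vertex lies in $P$ with probability at least $1/L$, and $\mathbb{E}|P\cup F|\leqslant3n/L$.

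\begin{Lemma}\label{random}
If $v$ is not exceptional and $D_v\geqslant L^5$, then
$$\mathbb{P}\left(X_v<\frac{D_v}{16L^4}\right)\leqslant\frac{32}{L}.$$
\end{Lemma}

\begin{proof}
Write $D=D_v$, and let $K$ be the cell of $v$. By Chebyshev's inequality, a sum $Y$ of independent indicator variables with mean $\mu>0$ satisfies
\begin{equation}\label{cheb}
\mathbb{P}(Y<\mu/2)\leqslant4/\mu.
\end{equation}

\emph{Case 1: the set $W$ of neighbours of $v$ outside $K$ has at least $D/2$ elements.} For each $w\in W$, fix a vertex $z(w)\in S$ that separates $v$ and $w$. Let $Y=|W\cap F|$, and let $Y'$ be the number of $w\in W\cap F$ with $z(w)\in F$. Since $S\setminus F\subseteq P$, we have $X_v\geqslant Y-Y'$. By \eqref{cheb}, the probability that $Y<|W|/(2L)$ is at most $8/L^4$. Since $z(w)\neq w$, we have $\mathbb{E}Y'=|W|/L^2$, so by Markov's inequality the probability that $Y'\geqslant|W|/(4L)$ is at most $4/L$. If neither event occurs, then $X_v\geqslant|W|/(4L)\geqslant D/(8L)$.
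\medskip

In the remaining cases, let $W$ be the set of neighbours of $v$ in $K$ that are not twins of $v$. Then $|K|>|W|>D/2\geqslant2L$, so the sets $K_z$ and $I(w)$ are defined.
\medskip

\emph{Case 2: $|I(v)|\geqslant L^2$.} The probability that $P$ misses $I(v)$ is at most $(1-1/L)^{L^2}\leqslant1/L$. By \eqref{cheb}, the probability that $|W\cap F|<D/(4L)$ is at most $8/L^4$. Suppose that neither event occurs, and take $z\in P\cap I(v)$. Then $z$ separates $v$ from every vertex of $W\setminus K_z$. Hence $X_v\geqslant D/(4L)-L\geqslant D/(8L)$.
\medskip

\emph{Case 3: $|I(v)|<L^2$.} Let $W'=\{w\in W\ |\ I(w)\not\subseteq I(v)\}$. We claim that
\begin{equation}\label{wprime}
|W'|\geqslant\frac{D}{4L}.
\end{equation}
If $I(v)=\emptyset$, then $W'=W$, because the vertices of $W$ are not twins of $v$. Suppose that $I(v)\neq\emptyset$. As $v$ is not exceptional, $K$ has at least $|K|/L\geqslant D/(2L)$ irregular vertices. An irregular vertex $w$ with $I(w)\subseteq I(v)$ lies in $\bigcup_{z\in I(v)}K_z$, a set of fewer than $L^3$ vertices. Moreover, $|K\cap N[v]|\geqslant|W|\geqslant L$, so $|K\setminus N[v]|<L$. Every irregular vertex of $K$ outside these two sets belongs to $W'$. Therefore $|W'|\geqslant D/(2L)-L^3-L$, which gives \eqref{wprime} because $D\geqslant L^5$ and $L\geqslant16$.

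For each $w\in W'$, fix $z(w)\in I(w)\setminus I(v)$. This vertex separates $v$ and $w$, so $z(w)\neq w$. Any vertex $z$ occurs in at most $L$ of the pairs $(w,z(w))$: at most once as the first member, and at most $|K_z|\leqslant L-1$ times as the second. Choosing greedily, we find at least $|W'|/(2L)\geqslant D/(8L^2)$ pairwise disjoint pairs. For these pairs, the events that $w\in F$ and $z(w)\in P$ are independent, and each has probability at least $1/L^2$. The number of these events that occur is at most $X_v$, and its mean is at least $D/(8L^4)\geqslant L/8$. The statement now follows from \eqref{cheb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
An edge between twins lies in no immorality. So the class of an acyclic orientation is determined by its restriction to the graph $G'$ obtained by deleting all such edges. An acyclic orientation of $G'$ is determined by its out-degrees. Indeed, if two different orientations have the same out-degrees, then the edges on which they differ contain a directed cycle of each. The degree of $v$ in $G'$ is $D_v$, so
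$$M(G)\leqslant\alpha(G')\leqslant\prod_{v\in V}(D_v+1).$$

For the lower bound we may assume that $L\geqslant16$, since the finitely many smaller values of $n$ are covered by enlarging $C$. Choose $P$ and $F$ at random as above, and put
$$\lambda_v=\begin{cases}\ln(D_v+1)&\text{if }v\in P\cup F,\\ \ln(D_v+1)-\ln(X_v+1)&\text{otherwise.}\end{cases}$$
We always have $\lambda_v\leqslant\ln n\leqslant L$. If $D_v<L^5$, then $\lambda_v\leqslant5\ln L$. The same bound holds if $v\notin P\cup F$ and $X_v\geqslant D_v/(16L^4)$. So $\lambda_v>5\ln L$ is possible only if $v\in P\cup F$, or $v$ is exceptional, or Lemma~\ref{random} applies to $v$ and its event occurs. The expected number of such vertices is at most $(3+1+32)n/L$. Hence for some choice of $P$ and $F$ we have
$$\sum_{v\in V}\lambda_v\leqslant5n\ln L+36n.$$
Lemma~\ref{layers} now gives $M(G)\geqslant(e^{36}L^5)^{-n}\prod_v(D_v+1)$. As $L\leqslant2\ln n$, the theorem follows.
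\end{proof}

\section{Intuition behind the hard instances}\label{sec:intuition}

This section is informal, and the proofs do not depend on it.

Reversing all edges is a bijection on acyclic orientations. Consequently, whatever graph we glue to an edge $xy$, the two directions of $xy$ have equally many acyclic extensions. For our instances this takes the simple form
$$\alpha(G(H,A,k))=2^h\,9^{k|A|}\,\alpha(H).$$
So the number of acyclic orientations does not depend on the directions of the arcs at all.

Markov equivalence has no such symmetry, because an immorality is a pair of edges pointing \emph{into} a vertex. The direction of an edge can be detected when one of its ends has a parent that is not adjacent to the other end. In our gadget the vertex $x$ is the only possible witness for the edge $qr$, and it acts as a witness only if it comes before $q$. If $x\to y$, then placing $q$ after $y$ also places it after $x$. If $y\to x$, then $q$ can sit between the two, and one more pair of orientations collapses into a single class. The ratio $8/7$ records this difference.

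After $k$ repetitions the two directions have weights $8^k$ and $7^k$. For large $k$, almost every class therefore comes from an orientation of $H$ that obeys nearly as many arcs as possible. Finding such an orientation is the feedback arc set problem.

The same picture explains Theorem~\ref{estimate}. An edge between twins has no possible witness. Every other edge has one, and a small set of witnesses placed at the start of the order exposes enough of these edges to recover the main term of $\ln M(G)$. Which vertices should come first is then a question about the lower-order term, and Theorem~\ref{hard} shows that a term of order $n$ is already hard to compute.

\section{Concluding remarks}\label{sec:remarks}

For graphs of unbounded degree, our two bounds differ by a factor $\log\log n$ in the exponent, and we have not been able to close this gap. We expect that $M(G)\geqslant C^{-n}\prod_v(D_v+1)$ for some absolute constant $C$. This would make Theorem~\ref{hard} sharp for all graphs, up to the value of $c$.

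The constant $\Delta$ produced by our proof is large, and it would be interesting to know the smallest maximum degree for which approximation is hard. Our instances are in general not planar, and the gadget uses triangles in an essential way. We do not know whether $M(G)$ has an FPRAS for planar graphs or for triangle-free graphs.

\end{document}
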